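\documentclass[letterpaper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{alemma}{Lemma}
\renewcommand{\thealemma}{A\arabic{alemma}}
\theoremstyle{remark}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\normop}[1]{\lVert #1\rVert_{\mathrm{op}}}

\title{A Short Proof of the Time-Uniform Central Limit Theorem\\ for Gradient Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

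\begin{document}
\maketitle

\begin{abstract}
Inference along an optimization path calls for a Gaussian approximation that holds at all times simultaneously.
For the gradient flow of an empirical risk, \citet{li2026} obtained such an approximation on $[0,\infty)$ from the bracketing central limit theorem and a bound on the arc length of the sensitivity functions.
In this paper, we prove their theorem without either ingredient.
The gradient noise along the population path is a constant plus a square-integrable function of time. It therefore obeys the central limit theorem in a Hilbert space, and the linearized flow maps that space continuously into the space of bounded paths.
The only central limit theorem we take for granted is the finite-dimensional one.
A separate argument shows that the remainder conditions in the original statement can be dropped, and extends the result to convex losses with discontinuous gradients.
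\end{abstract}

\section{Introduction}
\subsection{Background and motivation}
A gradient method applied to an empirical risk produces a whole path of estimators, and the point at which the path is stopped often depends on the data.
This motivates limit theorems for the path itself.
\citet[Theorem~2]{li2026} proved that the difference between the empirical and population gradient flows, multiplied by $n^{1/2}$, converges to a Gaussian process in the supremum norm on $[0,\infty)$.

On bounded time intervals, results of this kind have a longer history.
\citet{koltchinskii2007} studied integral curves of a kernel estimate of a vector field. They proved a limit theorem for the input of the linearized equation and transferred it to the solution by continuous mapping.
\citet{arias2026} followed that route for the gradient lines of a density.
\citet{dombry2026} developed a delta method for differential equations in Banach spaces, with convergence uniform on compact time sets. For least-squares kernel gradient flow, they obtain its input from the Hilbert space central limit theorem, applied to the coefficients of the equation.

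For the whole half-line, the only proof we know is that of \citet{li2026}.
It treats the linearized error as an empirical process indexed by sensitivity functions $\Phi_t$, and shows in three stages that these form a Donsker class.
The curve $t\mapsto\Phi_t$ is shown to have finite length in $L^2(P)$, by comparison with the dynamics whose Hessian is frozen at the limit point (their Proposition~2).
The length is then converted into bracketing numbers and an entropy integral (their Lemmas~S1 and~S4).
Finally, the bracketing central limit theorem, which rests on chaining, is invoked (their Lemmas~A1 and~2).
We show that all three stages can be avoided.

\subsection{Our contributions}
We keep the continuous-mapping strategy of \citet{koltchinskii2007} and choose an input space in which it works on the half-line. This has two consequences.

\begin{itemize}
\item In Section~\ref{sec:clt}, we give a \textbf{short proof of the time-uniform central limit theorem}, with the hypotheses and conclusion of \citet{li2026}.
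The input space is $\R^d\times L^2([0,\infty);\R^d)$.
Exponential convergence of the population flow gives the noise a finite second moment in this space, and H\"older's inequality makes the solution map continuous into $L^\infty$.
These two observations replace the three stages above. We never differentiate $\Phi_t$, and we use no entropy bound or maximal inequality.

\item In Section~\ref{sec:ext}, which Section~\ref{sec:clt} does not rely on, we obtain the \textbf{same conclusion under weaker hypotheses}.
The assumed bounds on the linearization remainders turn out to be unnecessary.
For convex losses, pointwise Lipschitz continuity of the gradient can also be relaxed to H\"older continuity in mean square, which admits quantile regression.
\end{itemize}

The individual tools are classical.
The linearization and the continuity argument for the nonlinear term also appear in \citet{li2026}, who credit the latter to \citet{tao2006}; we phrase it with a first exit time.
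The operator bound is a standard estimate for stable linear systems \citep[cf.][]{sontag1998}.
The Hilbert space central limit theorem \citep[see][]{varadhan1962} is included with its usual short proof.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm, $\normop{\cdot}$ for the operator norm, $\cB(\theta,r)$ for a closed ball, and $Pf=\int f\dd P$.
For a path $f:[0,\infty)\to\R^d$, put $\norm{f}_\infty=\sup_t|f(t)|$ and $\norm{f}_2^2=\int_0^\infty|f(t)|^2\dd t$. The corresponding path spaces are $L^\infty$ and $L^2$.
A prime denotes a time derivative.

Weak convergence, written $\rightsquigarrow$, is defined with outer expectations. A path that is bounded with probability tending to one is set to zero on the exceptional event when viewed in $L^\infty$.
We use three basic facts about weak convergence in normed spaces \citep[Chapter~18]{vdv1998}: it can be tested on bounded Lipschitz functions; it is preserved by continuous maps; and it is unaffected by perturbations of norm $o_\Pr(1)$ (Slutsky's lemma).

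\section{Problem setup}
\label{sec:setup}
The setting is that of \citet{li2026}.
The sample $Z_1,\dots,Z_n$ is i.i.d.\ with law $P$ and empirical measure $P_n$.
A loss $m_\theta(z)$, $\theta\in\R^d$, has (sub)gradient $\psi_\theta(z)$, jointly measurable in $(\theta,z)$.
Put $\Psi_n(\theta)=P_n\psi_\theta$ and $\Psi(\theta)=P\psi_\theta$. The symmetric matrix $H=\nabla\Psi$ is the Hessian of the population risk.
The empirical and population flows, assumed to exist for all $t\ge0$, solve
\begin{equation}\label{eq:flows}
\hat\theta'=-\Psi_n(\hat\theta),\qquad (\theta^\circ)'=-\Psi(\theta^\circ),\qquad \hat\theta(0)=\theta^\circ(0)=\theta_0 .
\end{equation}
Write $H_t=H(\theta^\circ(t))$, and let $\Pi$ solve $\partial_t\Pi(t,s)=-H_t\Pi(t,s)$ with $\Pi(s,s)=I_d$.
The sensitivity functions and their covariance are
\begin{equation}\label{eq:cov}
\Phi_t=\int_0^t\Pi(t,s)\psi_{\theta^\circ(s)}\dd s,\qquad G(t_1,t_2)=\Cov_P(\Phi_{t_1},\Phi_{t_2}).
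\end{equation}
The first four assumptions carry the same numbers as in \citet{li2026}.

\begin{assumption}\label{a:conv}
For some zero $\theta_*$ of $\Psi$ and some $C_0,\mu>0$, we have $|\theta^\circ(t)-\theta_*|\le C_0e^{-\mu t}$ for all $t\ge0$.
\end{assumption}

\begin{assumption}\label{a:lip}
We have $P|\psi_\theta|^2<\infty$ for every $\theta$. For every $r$, some $\dot\psi_r\in L^2(P)$ satisfies $|\psi_\theta-\psi_\beta|\le\dot\psi_r|\theta-\beta|$ for all $\theta,\beta\in\cB(\theta_*,r)$.
\end{assumption}

\begin{assumption}\label{a:hess}
On each ball $\cB(\theta_*,r)$, the map $H$ is Lipschitz in operator norm, with constant $L(r)$.
\end{assumption}

\begin{assumption}\label{a:coer}
For some $\lambda_*>0$ and $t_*\ge0$, the smallest eigenvalue $\lambda^\circ(t)$ of $H_t$ is at least $\lambda_*$ whenever $t\ge t_*$.
\end{assumption}

Their central limit theorem also inherits the hypotheses of their Theorem~1 on the two remainders
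\begin{align*}
R_n(t)&=(\Psi_n-\Psi)(\hat\theta(t))-(\Psi_n-\Psi)(\theta^\circ(t)),\\
D_n(t)&=\Psi(\hat\theta(t))-\Psi(\theta^\circ(t))-H_t\{\hat\theta(t)-\theta^\circ(t)\}.
\end{align*}

\begin{assumption}\label{a:rem}
There are nonnegative random variables $\eta_n=o_\Pr(1)$ and $L_n=o_\Pr(n^{1/2})$ such that, at all times,
\[
|R_n|\le\eta_n\big(n^{-1/2}+|\hat\theta-\theta^\circ|\big),\qquad |D_n|\le\tfrac12L_n|\hat\theta-\theta^\circ|^2 .
\]
\end{assumption}

The other hypotheses of their Theorem~1 are an integral bound on $\Pi$ and stochastic boundedness of the leading term. We do not assume these, since they follow from Lemmas~\ref{lem:K} and~\ref{lem:lead} below.

\section{Time-uniform central limit theorem}
\label{sec:clt}
The argument is built on the solution operator of the linearized equation.
We bound this operator, apply it to the gradient noise, and then apply it to the remainder.
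The proofs are collected in the supplement.

\subsection{Linearization of gradient flows}
Define the rescaled error, the gradient noise and the rescaled remainder by
\[
u_n=n^{1/2}(\hat\theta-\theta^\circ),\qquad S_n(t)=n^{1/2}(P_n-P)\psi_{\theta^\circ(t)},\qquad r_n=n^{1/2}(R_n+D_n).
\]
Subtracting the equations in \eqref{eq:flows} gives $u_n'=-H_tu_n-S_n-r_n$ with $u_n(0)=0$.
By variation of constants,
\begin{equation}\label{eq:duhamel}
u_n=V_n-Kr_n,\quad\text{where}\quad (Kf)(t)=\int_0^t\Pi(t,s)f(s)\dd s,\quad V_n=-KS_n .
\end{equation}
The path $Kf$ is continuous for locally integrable $f$, and
\[
\norm{Kf}_\infty\le\norm{f}_\Pi:=\sup_{t\ge0}\int_0^t\normop{\Pi(t,s)}\,|f(s)|\dd s .
\]
The kernel decays exponentially, so the output is bounded when the input is either bounded or square integrable.

\begin{lemma}\label{lem:K}
Under Assumptions~\ref{a:hess} and~\ref{a:coer}, there is $A<\infty$ such that every measurable path $f$ satisfies
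\[
\norm{f}_\Pi\le A\min\{\norm{f}_\infty,\norm{f}_2\}.
\]
\end{lemma}

\subsection{Uniform central limit theorem for the leading term}
The noise $S_n$ need not vanish at infinity, so it need not lie in $L^2$. It does once its limit is subtracted.
We therefore work in the separable Hilbert space $\cH=\R^d\times L^2$ and represent an observation $z$ by
\[
\xi(z)=\big(\psi_{\theta_*}(z),\ \psi_{\theta^\circ(\cdot)}(z)-\psi_{\theta_*}(z)\big).
\]
Assumptions~\ref{a:conv} and~\ref{a:lip} give
\begin{equation}\label{eq:moment}
P\norm{\xi}_\cH^2=P|\psi_{\theta_*}|^2+\int_0^\infty P|\psi_{\theta^\circ(t)}-\psi_{\theta_*}|^2\dd t
\le P|\psi_{\theta_*}|^2+\frac{C_0^2\,P\dot\psi_{C_0}^2}{2\mu}<\infty .
\end{equation}
For $(a,g)\in\cH$, put $T(a,g)=-K(a+g)$, with $a$ read as a constant path.
Applying one bound of Lemma~\ref{lem:K} to each component gives
\begin{equation}\label{eq:T}
\norm{T(a,g)}_\infty\le A\big(|a|+\norm{g}_2\big).
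\end{equation}
Thus $V_n$ is the image, under one continuous linear map, of a normalized i.i.d.\ sum with finite variance in a Hilbert space.
Such sums always have a Gaussian limit (Appendix~\ref{app:clt}), which leads to the following lemma.

\begin{lemma}\label{lem:lead}
Under Assumptions~\ref{a:conv}--\ref{a:coer}, we have $V_n(t)=-n^{1/2}(P_n-P)\Phi_t$ and $V_n\rightsquigarrow W$ in $L^\infty$. Here $W$ is a tight, centered Gaussian process with continuous paths and covariance $G$.
\end{lemma}

\subsection{Main results}
It suffices to control the remainder at the times when $u_n$ is of moderate size. For $b>0$, let
\[
\varepsilon_n(b)=\big\lVert r_n\mathbf{1}\{|u_n|\le b\}\big\rVert_\Pi .
\]

\begin{lemma}\label{lem:exit}
On the event $\{\norm{V_n}_\infty+\varepsilon_n(b)<b\}$, we have $\norm{u_n-V_n}_\infty\le\varepsilon_n(b)$.
Consequently, if $\norm{V_n}_\infty=\mathcal{O}_\Pr(1)$ and $\varepsilon_n(b)=o_\Pr(1)$ for every fixed $b$, then $\norm{u_n-V_n}_\infty=o_\Pr(1)$.
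\end{lemma}

Assumption~\ref{a:rem} bounds $\varepsilon_n(b)$ directly, and the theorem follows.

\begin{theorem}[Li and Giessing's time-uniform central limit theorem]\label{thm:main}
Under Assumptions~\ref{a:conv}--\ref{a:rem},
\[
\sup_{t\ge0}\big|\hat\theta(t)-\theta^\circ(t)+(P_n-P)\Phi_t\big|=o_\Pr(n^{-1/2}),
\]
and $n^{1/2}(\hat\theta-\theta^\circ)\rightsquigarrow W$ in $L^\infty([0,\infty);\R^d)$, where $W$ is a centered Gaussian process with the covariance $G$ in \eqref{eq:cov}.
\end{theorem}

The two conclusions are Theorems~1(ii) and~2 of \citet{li2026}.

\section{Weakening the hypotheses}
\label{sec:ext}
Assumption~\ref{a:rem} concerns the random path $\hat\theta$, and Assumption~\ref{a:lip} excludes gradients with jumps.
In this section we remove the first restriction and, for convex losses, the second.

\subsection{Convex losses}
The following condition is an alternative to Assumption~\ref{a:lip}. Put $\cB=\cB(\theta_*,C_0+1)$.

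\begin{assumption}\label{a:convex}
Each map $\theta\mapsto m_\theta(z)$ is convex, $P|\psi_{\theta_*}|^2<\infty$, and there are $c,\alpha>0$ such that
\begin{equation}\label{eq:holder}
P|\psi_\theta-\psi_\beta|^2\le c|\theta-\beta|^\alpha,\qquad\theta,\beta\in\cB .
\end{equation}
\end{assumption}

In this case $\hat\theta$ is understood as a subgradient flow: it is locally absolutely continuous, and $-\hat\theta'(t)$ is a subgradient of $\theta\mapsto P_nm_\theta$ at $\hat\theta(t)$ for almost every $t$.
Identity \eqref{eq:duhamel}, and hence Lemma~\ref{lem:exit}, remain valid with
\begin{equation}\label{eq:r}
r_n(t)=n^{1/2}\{-\hat\theta'(t)-\Psi_n(\theta^\circ(t))\}-H_tu_n(t).
\end{equation}
This agrees with the earlier definition whenever \eqref{eq:flows} holds.

\subsection{Theoretical guarantee}
We compare the remainder at the random displacement $u_n(t)$ with the remainders at finitely many deterministic displacements, which Lemma~\ref{lem:K} reduces to variances.
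The passage from a finite set to a ball uses monotonicity, in the spirit of the convexity arguments of \citet{pollard1991} and \citet{niemiro1992}.

\begin{proposition}\label{prop:rem}
Suppose that Assumptions~\ref{a:conv}, \ref{a:hess} and~\ref{a:coer} hold, together with either Assumption~\ref{a:lip} or Assumption~\ref{a:convex}. Then $\E\,\varepsilon_n(b)\to0$ for every $b>0$.
\end{proposition}

\begin{theorem}[Central limit theorem without remainder conditions]\label{thm:ext}
Both conclusions of Theorem~\ref{thm:main} hold under the hypotheses of Proposition~\ref{prop:rem}. In particular, Assumptions~\ref{a:conv}--\ref{a:coer} alone suffice.
\end{theorem}

\begin{example}[Quantile regression]
Let $Z=(X,Y)$ and take the check loss at level $\tau\in(0,1)$, for which $\psi_\theta(x,y)=(\mathbf{1}\{y<x^\top\theta\}-\tau)x$.
This model appears among the examples and simulations of \citet{li2026}, but the jump of $\psi_\theta$ violates Assumption~\ref{a:lip}.

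Suppose that $\E|Y|+\E|X|^3<\infty$, that $\E XX^\top$ is invertible, and that $\Psi(\theta_*)=0$.
Suppose also that $Y$ has a conditional density with $0<p(y\mid x)\le\bar p$ that is Lipschitz in $y$, uniformly in $x$.
Then \eqref{eq:holder} holds with $\alpha=1$ and $c=\bar p\,\E|X|^3$.
The Hessian $H(\theta)=\E\{p(X^\top\theta\mid X)XX^\top\}$ is Lipschitz and positive definite everywhere.
Hence $|\theta^\circ-\theta_*|$ is nonincreasing, and $\theta^\circ$ stays in a compact ball around $\theta_*$ on which $H\succeq\lambda I_d$ for some $\lambda>0$.
It follows that $(|\theta^\circ-\theta_*|^2)'\le-2\lambda|\theta^\circ-\theta_*|^2$.
Assumptions~\ref{a:conv}, \ref{a:hess}, \ref{a:coer} and~\ref{a:convex} therefore hold, and Theorem~\ref{thm:ext} applies for every initial point.
\end{example}

\section{Discussion}
In the proof above, uniformity in time is a deterministic property of the linearized flow, expressed by \eqref{eq:T}.
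The noise only has to converge in an integrated norm, where a second moment is enough.
The same feature lets the argument accommodate gradients with jumps.

We do not recover the arc-length bound of \citet{li2026}, which has independent interest, and we do not study their covariance estimator.
A natural next question is whether that estimator, combined with a suitable estimate of the Hessian, stays uniformly consistent under Assumption~\ref{a:convex}.

\appendix
\section{Central limit theorem in a Hilbert space}
\label{app:clt}
The following classical result is reduced to the finite-dimensional case in the supplement.

\begin{alemma}\label{lem:clt}
Let $\xi_1,\xi_2,\dots$ be i.i.d.\ random elements of a separable Hilbert space with $\E\norm{\xi_1}^2<\infty$. Then
\[
\Gamma_n:=n^{-1/2}\sum_{i=1}^n(\xi_i-\E\xi_i)\rightsquigarrow\Gamma,
\]
where $\Gamma$ is a centered Gaussian element with the same covariance as $\xi_1$.
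\end{alemma}

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theHsection}{S\arabic{section}}
\begin{center}
{\LARGE Supplement}
\end{center}

Theorem~\ref{thm:main} depends only on the four lemmas proved in Section~\ref{sec:lemmas}. Proposition~\ref{prop:rem} is used only for Theorem~\ref{thm:ext}.

\section{Proofs of Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assumption~\ref{a:rem} gives $|r_n|\le\eta_n(1+|u_n|)+\frac12n^{-1/2}L_n|u_n|^2$. By Lemma~\ref{lem:K}, for each fixed $b$,
\[
\varepsilon_n(b)\le A\big\{\eta_n(1+b)+\tfrac12n^{-1/2}L_nb^2\big\}=o_\Pr(1).
\]
Lemma~\ref{lem:lead} gives $V_n\rightsquigarrow W$, so $\norm{V_n}_\infty=\mathcal{O}_\Pr(1)$.
Lemma~\ref{lem:exit} now yields $\norm{u_n-V_n}_\infty=o_\Pr(1)$, which is the first conclusion. The second follows by Slutsky's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
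The proof of Lemma~\ref{lem:lead} uses Assumption~\ref{a:lip} only through $P\norm{\xi}_\cH^2<\infty$.
This also holds under Assumption~\ref{a:convex}, since the integrand in \eqref{eq:moment} is then at most $cC_0^\alpha e^{-\alpha\mu t}$.
Proposition~\ref{prop:rem} gives $\varepsilon_n(b)=o_\Pr(1)$, and we conclude by Lemma~\ref{lem:exit} and Slutsky's lemma.
\end{proof}

\section{Proof of the Proposition}

\begin{proof}[Proof of Proposition~\ref{prop:rem}]
The two cases share two properties.
The first is \eqref{eq:holder}, which Assumption~\ref{a:lip} implies with $\alpha=2$.
The second is that, for almost every $t$ with $\hat\theta(t)\in\cB$ and for all $\beta\in\cB$,
\begin{equation}\label{eq:mono}
\{\Psi_n(\beta)+\hat\theta'(t)\}^\top\{\beta-\hat\theta(t)\}\ge-(P_nF)\,|\beta-\hat\theta(t)|^2 .
\end{equation}
Under Assumption~\ref{a:lip}, this holds with $F=\dot\psi_{C_0+1}$ by the Cauchy--Schwarz inequality.
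Under Assumption~\ref{a:convex}, it holds with $F=0$ by monotonicity of subgradients.

Let $n\ge(b+2)^2$, so that all parameter values below lie in $\cB$. For $|h|\le b+2$, define
\[
\rho_{n,h}(t)=n^{1/2}\{\Psi_n(\theta^\circ(t)+n^{-1/2}h)-\Psi_n(\theta^\circ(t))\}-H_th .
\]

\emph{A fixed displacement.}
Fix $h$, and put $Y_n(\theta)=n^{1/2}(P_n-P)(\psi_{\theta+n^{-1/2}h}-\psi_\theta)$.
Taylor's formula for $\Psi$ and Assumption~\ref{a:hess} give
\[
\norm{\rho_{n,h}-Y_n(\theta^\circ)}_\infty\le\tfrac12n^{-1/2}L(C_0+1)\,|h|^2\to0 .
\]
By \eqref{eq:holder}, we have $\E|Y_n(\theta_*)|^2\le c(n^{-1/2}|h|)^\alpha\to0$.
The difference $Y_n(\theta^\circ(t))-Y_n(\theta_*)$ involves four gradients. They can be paired at distance $n^{-1/2}|h|$ or at distance $|\theta^\circ(t)-\theta_*|$, so
\[
\E|Y_n(\theta^\circ(t))-Y_n(\theta_*)|^2\le4c\min\{n^{-1/2}|h|,\,C_0e^{-\mu t}\}^\alpha .
\]
Dominated convergence gives $\E\norm{Y_n(\theta^\circ)-Y_n(\theta_*)}_2^2\to0$.
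Applying Lemma~\ref{lem:K} to these three pieces of $\rho_{n,h}$, we obtain $\E\norm{\rho_{n,h}}_\Pi\to0$.

\emph{The random displacement.}
Fix $\delta\in(0,1)$ and a finite $\delta$-net $N$ of the ball $\cB(0,b+2)$, contained in that ball.
Put $\Lambda_n=P_nF+\sup_t\normop{H_t}$. Its mean is finite and does not depend on $n$.
Consider a time $t$, outside the null set above, with $|u_n(t)|\le b$ and $r_n(t)\ne0$, and omit $t$ from the arguments.
Choose $h\in N$ within distance $\delta$ of $u_n+2\delta r_n/|r_n|$.
Then $w=h-u_n$ satisfies $|w|\le3\delta$ and $r_n^\top w\ge\delta|r_n|$.

Let $\beta=\theta^\circ+n^{-1/2}h$, so that $w=n^{1/2}(\beta-\hat\theta)$. By \eqref{eq:r} and \eqref{eq:mono},
\[
(\rho_{n,h}-r_n)^\top w=n^{1/2}\{\Psi_n(\beta)+\hat\theta'\}^\top w-w^\top H_tw\ge-\Lambda_n|w|^2 .
\]
Therefore $\delta|r_n|\le r_n^\top w\le3\delta|\rho_{n,h}|+9\delta^2\Lambda_n$. It follows that, at almost every time,
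\[
|r_n|\,\mathbf{1}\{|u_n|\le b\}\le3\sum_{h\in N}|\rho_{n,h}|+9\delta\Lambda_n .
\]
By Lemma~\ref{lem:K}, $\varepsilon_n(b)\le3\sum_{h\in N}\norm{\rho_{n,h}}_\Pi+9A\delta\Lambda_n$.
Hence $\limsup_n\E\,\varepsilon_n(b)\le9A\delta\,\E\Lambda_1$, and $\delta$ is arbitrary.
\end{proof}

\section{Proofs of Lemmas}
\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:K}]
For $v\in\R^d$, the path $y(t)=\Pi(t,s)v$ satisfies $(|y|^2)'=-2y^\top H_ty\le-2\lambda^\circ(t)|y|^2$.
Thus, for $t\ge s$,
\[
\normop{\Pi(t,s)}\le\exp\Big(-\int_s^t\lambda^\circ\Big)\le Ce^{-\lambda_*(t-s)},
\qquad C=\exp\Big(\int_0^{t_*}|\lambda_*-\lambda^\circ|\Big).
\]
The constant $C$ is finite because $\lambda^\circ$ is continuous.
H\"older's inequality now gives $\norm{f}_\Pi\le C\lambda_*^{-1}\norm{f}_\infty$ and $\norm{f}_\Pi\le C(2\lambda_*)^{-1/2}\norm{f}_2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lead}]
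By \eqref{eq:moment} and Fubini's theorem, $\xi$ is a square-integrable random element of $\cH$ whose mean can be computed pointwise in time.
The two components of $\Gamma_n=n^{1/2}(P_n-P)\xi$ therefore add up to $S_n$, so $V_n=T\Gamma_n$.
Lemma~\ref{lem:clt} gives $\Gamma_n\rightsquigarrow\Gamma$, and $T:\cH\to L^\infty$ is continuous by \eqref{eq:T}.
Hence $V_n\rightsquigarrow W:=T\Gamma$, and $W$ is tight with continuous paths.

For each $t$, the map $x\mapsto(Tx)(t)$ is bounded and linear, and it sends $\xi$ to $-\Phi_t$.
Thus $V_n(t)=-n^{1/2}(P_n-P)\Phi_t$, and $W$ is centered Gaussian with covariance $G$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exit}]
Work on the stated event. The path $u_n$ is continuous and starts at $0$.
If $|u_n|$ reached $b$ for the first time at some $t<\infty$, then \eqref{eq:duhamel} would give
\[
b=|u_n(t)|\le\norm{V_n}_\infty+\varepsilon_n(b)<b .
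\]
So $|u_n|<b$ at all times, and $\norm{u_n-V_n}_\infty\le\norm{r_n}_\Pi=\varepsilon_n(b)$.
For $\delta\in(0,1)$, this implies
\[
\Pr(\norm{u_n-V_n}_\infty>\delta)\le\Pr(\norm{V_n}_\infty\ge b-1)+\Pr(\varepsilon_n(b)>\delta).
\]
Let $n\to\infty$ and then $b\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clt}]
The covariance operator of $\xi_1$ is positive with finite trace. It therefore has an orthonormal eigenbasis $(e_j)$ with summable eigenvalues $\sigma_j^2$.
Put $\Gamma=\sum_j\sigma_j\gamma_je_j$, where the $\gamma_j$ are independent standard normal variables.
Let $Q_k$ be the orthogonal projection onto the span of $e_1,\dots,e_k$.
The central limit theorem in $\R^k$ gives $Q_k\Gamma_n\rightsquigarrow Q_k\Gamma$, while for every $n$,
\[
\E\norm{\Gamma_n-Q_k\Gamma_n}^2=\E\norm{\Gamma-Q_k\Gamma}^2=\sum_{j>k}\sigma_j^2 .
\]
Hence every bounded $1$-Lipschitz function $\varphi$ satisfies
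\[
\limsup_n|\E\varphi(\Gamma_n)-\E\varphi(\Gamma)|\le2\Big(\sum_{j>k}\sigma_j^2\Big)^{1/2},
\]
and the right side tends to $0$ as $k\to\infty$.
\end{proof}

\end{document}
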